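\documentclass[12pt,twoside]{amsart}
\title[The antipode of a semisimple Hopf algebra]{The antipode of a semisimple Hopf algebra with the dual Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\VG}{\mathrm{Vec}_G^{\omega}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\begin{document}

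\begin{abstract}
We prove that $S^4=\id$ for every semisimple Hopf algebra in odd characteristic whose coradical is a Hopf subalgebra, and that Kaplansky's fifth conjecture $S^2=\id$ holds if this coradical is group-theoretical or has odd dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Unless we say otherwise, algebras are finite-dimensional over an algebraically closed field $k$ of characteristic $p>2$. Our notation for Hopf algebras is that of \cite{Mo}, and our notation for tensor categories is that of \cite{EGNO}. We are concerned with Kaplansky's fifth conjecture, in the following form:

\begin{conj}[cf.\ \cite{K}]\label{fifth}
The antipode $S$ of a semisimple Hopf algebra $H$ satisfies $S^2=\id$.
\end{conj}

In characteristic zero this is a theorem of Larson and Radford (\cite{LR1}, \cite{LR2}). In characteristic $p$, Sommerh\"auser proved it when $p$ is very large compared with $d=\dim H$ (\cite{So}). Etingof and Gelaki proved it when $H$ is also cosemisimple, and deduced it for $p>d^{\varphi(d)/2}$ (\cite{EG1}). In each of these cases $H$ turns out to be cosemisimple. At the opposite extreme, Masuoka showed that a semisimple Hopf algebra with one-dimensional coradical is commutative (\cite{Ma}). For semisimple Hopf algebras which are not cosemisimple, even the following consequence of Conjecture \ref{fifth} is open, as far as we know:

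\begin{conj}\label{weak}
The antipode of a semisimple Hopf algebra satisfies $S^4=\id$.
\end{conj}

We write $H_0$ for the coradical of $H$, that is, the sum of its simple subcoalgebras. Our first result says that Conjecture \ref{weak} can be tested on $H_0$.

\begin{thm}[=Theorem \ref{main1}]\label{intro1}
For a semisimple Hopf algebra $H$, the following are equivalent:
\begin{itemize}
\item[(a)] $S^4$ is the identity on $H_0$,
\item[(b)] $S^4$ is the identity on $H$,
\item[(c)] $H^*$ is unimodular.
\end{itemize}
Moreover, every Hopf subalgebra of $H$ which contains $H_0$ has the same distinguished group-like element as $H$.
\end{thm}

One says that $H$ has the \emph{dual Chevalley property} if $H_0$ is a Hopf subalgebra. This class contains both of the extreme cases above, and it contains all pointed Hopf algebras. Typical semisimple members which are not cosemisimple are $k^{P\rtimes\Gamma}$ and $k^P\rtimes k\Gamma$, where $P\neq1$ is a $p$-group acted on by a group $\Gamma$ of order prime to $p$.

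\begin{cor}\label{intro2}
Conjecture \ref{weak} holds for every semisimple Hopf algebra with the dual Chevalley property.
\end{cor}

To pass from $S^4$ to $S^2$ we need a condition on $H_0$. Let $\YD(K)$ be the braided category of left Yetter--Drinfeld modules over a Hopf algebra $K$.

\begin{defi}\label{gt}
A semisimple and cosemisimple Hopf algebra $K$ is \emph{group-theoretical} if $\YD(K)$ is braided equivalent to the Drinfeld center $\Z(\VG)$ for a finite group $G$ and a $3$-cocycle $\omega$.
\end{defi}

Commutative and cocommutative $K$ are group-theoretical, and the class is closed under duals, twists and cocycle deformations.

\begin{thm}[=Theorem \ref{main2}]\label{intro3}
Let $H$ be a semisimple Hopf algebra with the dual Chevalley property. If $H_0$ is group-theoretical or $\dim H_0$ is odd, then $S^2=\id$.
\end{thm}

None of these statements assumes a relation between $p$ and $\dim H$; in particular $p$ may divide $\dim H$. They do not settle Conjecture \ref{fifth} or Conjecture \ref{weak} in general. We do not treat characteristic two, and we have not been able to remove the condition on $H_0$ from Theorem \ref{intro3}.

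The proofs run as follows. The normalized integral of $H$ is a twisted trace on the algebra $H^*$ with value $1$ at the identity. In Section \ref{fourth} we deduce that some semisimple $H^*$-module also carries a twisted trace which does not vanish at the identity. The matrix coefficients of this module lie in $H_0$, and they determine the distinguished group-like element. Once $S^2$ is known to be an involution, we compare the dimensions of its two eigenspaces as integers, and not as elements of $k$. Semisimplicity makes the $(+1)$-eigenspace strictly larger. In Section \ref{odd} we show that a suitable primitive element in the $(-1)$-eigenspace makes the two dimensions equal. Section \ref{square} combines these facts, and Section \ref{appl} contains applications.

Three ingredients are borrowed. The evaluation of a trace on idempotents is the basic computation with the Hattori--Stallings rank (\cite{Ha}, \cite{St}). The positivity in Section \ref{square} is the positivity of the trace of $S^2$ used by Larson and Radford in characteristic zero. The exact sequence in Section \ref{odd} is a categorical form of the skew derivation argument by which a Nichols algebra is shown to be free over a subalgebra of rank one (cf.\ \cite{Gr}, \cite{MS}).

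\section{Preliminaries}
Here we collect the known results that we use. We write $\Delta(h)=h_1\otimes h_2$ for a comultiplication and $v\mapsto v_{-1}\otimes v_0$ for a left coaction. A semisimple Hopf algebra $H$ has a two-sided integral $\Lambda$ with $\varepsilon(\Lambda)=1$. For such $H$, Radford's formulas take the following form.

\begin{thm}[{\cite{R1}, \cite[Theorem 3]{R2}}]\label{radford}
Let $H$ be a semisimple Hopf algebra, and let $g=g_H\in H$ be its distinguished group-like element. Then
$$\Lambda_2\otimes\Lambda_1=\Lambda_1\otimes S^2(\Lambda_2)g
\quad\text{and}\quad S^4(h)=ghg^{-1}\quad(h\in H).$$
The dual $H^*$ is unimodular if and only if $g=1$.
\end{thm}

\begin{lem}\label{basic}
Let $H$ be a semisimple Hopf algebra.
\begin{itemize}
\item[(i)] Every Hopf subalgebra of $H$ is semisimple. Every group-like element of $H$ has order prime to $p$.
\item[(ii)] There is an invertible $Q\in H$ with $S^2(h)=QhQ^{-1}$ for all $h\in H$. For any such $Q$ and any simple $H$-module $Y$, we have $\tr_Y(Q^{-1})\neq0$.
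\end{itemize}
\end{lem}

\begin{proof}
The first part of (i) is a standard consequence of the Nichols--Zoeller theorem (cf.\ \cite[Chapter 3]{Mo}). The second follows from Maschke's theorem.

In a fusion category of any characteristic, a simple object $Y$ is isomorphic to $Y^{**}$, and every isomorphism $Y\to Y^{**}$ has nonzero trace (\cite[Propositions 4.8.1 and 4.8.4]{EGNO}). By the first fact $S^2$ preserves each matrix block of $H$, so it is inner. The action of $Q$ is an isomorphism $Y\to Y^{**}$, so $\tr_Y(Q)\neq0$. The same argument for $H^{\mathrm{cop}}$, whose antipode is $S^{-1}$, gives $\tr_Y(Q^{-1})\neq0$.
\end{proof}

For the coradical we rely on the work of Etingof and Gelaki.

\begin{thm}[{\cite[Section 3]{EG1}, \cite[Theorem 4.3]{EG2}}]\label{eg}
Let $K$ be a semisimple and cosemisimple Hopf algebra. Then $S^2=\id$ on $K$, and $\dim K\neq0$ in $k$. There is a positive divisor $n$ of $(\dim K)^3$ such that $a_1a_2\cdots a_n=\varepsilon(a)1$ for all $a\in K$.
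\end{thm}

For such $K$ the Drinfeld double is semisimple, so $\YD(K)$ is a fusion category. Its braiding is $c(v\otimes w)=v_{-1}\cdot w\otimes v_0$.

Let $H_0\subset H_1\subset\cdots$ be the coradical filtration of $H$. Thus
$$H_1=\Delta^{-1}(H_0\otimes H+H\otimes H_0),\qquad
\Delta(H_n)\subset\sum_{i=0}^nH_i\otimes H_{n-i},$$
and $H_0$ is the annihilator of the Jacobson radical of $H^*$.

\begin{thm}[{cf.\ \cite[Section 2]{AS}}]\label{diagram}
Suppose that $K=H_0$ is a Hopf subalgebra of $H$. Then $\operatorname{gr}H=\bigoplus H_n/H_{n-1}$ is a graded Hopf algebra. Let $\pi:\operatorname{gr}H\to K$ be the projection, and put
$$R=\{h\in\operatorname{gr}H\mid h_1\otimes\pi(h_2)=h\otimes1\}.$$
With the action $a\cdot r=a_1rS(a_2)$ and the coaction $r\mapsto\pi(r_1)\otimes r_2$, the subalgebra $R=\bigoplus R_n$ is a graded Hopf algebra in $\YD(K)$. We have $R_0=k$, and $R_1$ is the space of all primitive elements of $R$. Multiplication $R\otimes K\to\operatorname{gr}H$ is bijective.
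\end{thm}

\section{The fourth power of the antipode}\label{fourth}
The aim of this section is the following theorem.

\begin{thm}\label{main1}
For a semisimple Hopf algebra $H$, the following are equivalent:
\begin{itemize}
\item[(a)] $S^4$ is the identity on $H_0$,
\item[(b)] $S^4$ is the identity on $H$,
\item[(c)] $H^*$ is unimodular.
\end{itemize}
Moreover, $g_K=g_H$ for every Hopf subalgebra $K$ with $H_0\subset K\subset H$.
\end{thm}

We start with a lemma on arbitrary algebras.

\begin{lem}\label{twisted}
Let $B$ be an algebra with Jacobson radical $J$, and let $\nu$ be an automorphism of $B$ with $\nu^N=\id$, where $p\nmid N$. Suppose that a linear form $\lambda$ on $B$ satisfies
$$\lambda(1)\neq0\quad\text{and}\quad\lambda(ba)=\lambda(a\nu(b))\quad(a,b\in B).$$
Then there are a representation $\rho:B\to\End(L)$ with $\rho(J)=0$ and an element $\phi\in GL(L)$ such that
$$\tr(\phi)\neq0\quad\text{and}\quad\phi\rho(b)\phi^{-1}=\rho(\nu(b))\quad(b\in B).$$
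\end{lem}

\begin{proof}
Taking $a=1$, we see that $\lambda\circ\nu=\lambda$. Form the skew group algebra $\widetilde B=\bigoplus_{i\in\mathbb Z/N}B\gamma^i$, in which $\gamma^N=1$ and $\gamma b\gamma^{-1}=\nu(b)$. Define a linear form $\tau$ on $\widetilde B$ by $\tau(b\gamma)=\lambda(b)$, and by $\tau(b\gamma^i)=0$ for $i\neq1$ in $\mathbb Z/N$. If $i+j=1$, then
$$\tau(b\gamma^j\,a\gamma^i)=\lambda(b\,\nu^j(a))=\lambda(\nu^j(a)\nu(b))=\lambda(a\,\nu^i(b))=\tau(a\gamma^i\,b\gamma^j).$$
If $i+j\neq1$, both ends of this equation vanish. Hence $\tau$ is a trace on $\widetilde B$.

For each simple $\widetilde B$-module $L$, choose a primitive idempotent $e_L$ with $e_LL\neq0$. An idempotent $e\in\widetilde B$ is a sum of orthogonal primitive idempotents, and exactly $\dim eL$ of them are conjugate to $e_L$. Therefore
$$\tau(e)=\sum_L\tau(e_L)\tr_L(e).$$
Since $p\nmid N$, the element $\gamma$ is a linear combination of idempotents. It follows that
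$$0\neq\lambda(1)=\tau(\gamma)=\sum_L\tau(e_L)\tr_L(\gamma).$$
Choose $L$ with $\tr_L(\gamma)\neq0$, and let $\phi$ be the action of $\gamma$ on $L$. The ideal $J\widetilde B$ is nilpotent, so it annihilates $L$.
\end{proof}

\begin{prop}\label{traces}
Let $H$ be a semisimple Hopf algebra, and let $K$ be a Hopf subalgebra which contains $H_0$. Choose $Q\in K$ with $S^2(a)=QaQ^{-1}$ for all $a\in K$. Then $g_H\in K$, and
\begin{equation}\label{key}
\tr_Y(Q^{-1}g_H)=\tr_Y(Q^{-1})
\end{equation}
for every $K$-module $Y$.
\end{prop}

\begin{proof}
The element $Q$ exists by Lemma \ref{basic}. Put $g=g_H$. It is group-like, so it lies in $H_0$. The map
$$\sigma:H\to H,\qquad\sigma(h)=S^2(h)g,$$
is a coalgebra automorphism. By Theorem \ref{radford} we have $\sigma^2(h)=S^4(h)g^2=ghg$. Thus the order of $\sigma$ divides twice the order of $g$, and so it is prime to $p$.

Let $B=H^*$, let $\nu$ be the transpose of $\sigma$, and put $\lambda(b)=b(\Lambda)$. Then $\lambda(1)=\varepsilon(\Lambda)=1$, and Theorem \ref{radford} gives
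$$\lambda(ba)=a(\Lambda_2)\,b(\Lambda_1)=a(\Lambda_1)\,b(\sigma(\Lambda_2))=\lambda(a\nu(b)).$$
Take $L$, $\rho$ and $\phi$ from Lemma \ref{twisted}. Define $u\in\End(L)\otimes H$ by $(\id\otimes b)(u)=\rho(b)$ for all $b\in B$. Since $\rho$ kills the radical of $B$, we have $u\in\End(L)\otimes H_0$. Since $\rho$ is a representation, $u$ is invertible in $\End(L)\otimes K$, with inverse $(\id\otimes S)(u)$.

The relation between $\phi$ and $\nu$ reads
$$(\phi\otimes1)\,u\,(\phi^{-1}\otimes1)=(\id\otimes\sigma)(u)=(1\otimes Q)\,u\,(1\otimes Q^{-1}g).$$
Equivalently,
$$(\phi\otimes Q^{-1})\,u=u\,(\phi\otimes Q^{-1}g)$$
in $\End(L)\otimes K$. So $\phi\otimes Q^{-1}$ and $\phi\otimes Q^{-1}g$ have the same trace on $L\otimes Y$. Dividing by $\tr(\phi)$, we obtain \eqref{key}.
\end{proof}

What matters in Proposition \ref{traces} is that $Y$ need not extend to an $H$-module.

\begin{proof}[Proof of Theorem \ref{main1}]
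Theorem \ref{radford} shows that (c) implies (b), and (b) clearly implies (a). Assume (a), and let $K$ be the subalgebra generated by $H_0$. Since $H_0$ is a subcoalgebra stable under $S$, the subalgebra $K$ is a Hopf subalgebra. We have $S^4=\id$ on $K$, so $g_H$ is central in $K$. It therefore acts by a scalar on each simple $K$-module. By \eqref{key} and Lemma \ref{basic} (ii), this scalar is $1$. As $K$ is semisimple, $g_H=1$. This is (c).

Now let $K$ be any Hopf subalgebra which contains $H_0$. Conjugation by $g_H$ and conjugation by $g_K$ both induce $S^4$ on $K$. Hence $z=g_K^{-1}g_H$ is central in $K$. Let $z_Y$ be its value on a simple $K$-module $Y$. We apply Proposition \ref{traces} to $K\subset H$ and then to $K\subset K$, and get
$$\tr_Y(Q^{-1})=\tr_Y(Q^{-1}g_H)=z_Y\tr_Y(Q^{-1}g_K)=z_Y\tr_Y(Q^{-1}).$$
Thus $z_Y=1$ for all $Y$, and $z=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro2}]
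The Hopf algebra $H_0$ is cosemisimple by definition, and it is semisimple by Lemma \ref{basic} (i). By Theorem \ref{eg}, condition (a) of Theorem \ref{main1} holds.
\end{proof}

\section{Braided Hopf algebras with an odd primitive element}\label{odd}
Let $\D$ be a fusion category, which we treat as strict. An object of $\Z(\D)$ is an object $V$ of $\D$ with a half-braiding $e_V(X):X\otimes V\to V\otimes X$, natural in $X\in\D$. The braiding of $\Z(\D)$ is $c_{U,V}=e_V(U)$.

In this section $R=\bigoplus_{n\geq0}R_n$ is a graded Hopf algebra in $\Z(\D)$, with multiplication $m$. We assume that $R_0=\mathbf 1$ and that the component
$$\Delta_{1,1}:R_2\to R_1\otimes R_1$$
of the comultiplication is a monomorphism. We fix an automorphism $s$ of the graded algebra $R$ in $\Z(\D)$ with $s^2=\id$, and write $R=R^+\oplus R^-$ for its eigenspace decomposition.

\begin{prop}\label{acyclic}
Let $V$ be a direct summand of $R_1$ in $\Z(\D)$ which is contained in $R^-$. Suppose that there is an invertible object $\delta\in\D$ such that $\Hom_{\D}(\delta,V)\neq0$ and
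\begin{equation}\label{sign}
e_V(\delta)\circ(\id_\delta\otimes y)=-\,y\otimes\id_\delta
\quad\text{for all }y\in\Hom_{\D}(\delta,V).
\end{equation}
Then $\FP R^+=\FP R^-$.
\end{prop}

\begin{proof}
We work in $\D$. Choose $x:\delta\to V$ and $f:V\to\delta$ with $fx=\id_\delta$. We regard $x$ as a morphism to $R$, and we extend $f$ to $R$ by means of a graded projection $R\to V$ in $\Z(\D)$. We first check that
\begin{equation}\label{sign2}
(f\otimes\id_\delta)\circ e_R(\delta)=-\,\id_\delta\otimes f.
\end{equation}
The projection $R\to V$ commutes with the half-braidings, so it is enough to restrict both sides to $\delta\otimes X$, where $X$ is a simple summand of $V$ in $\D$. If $X\not\simeq\delta$, there is no nonzero morphism $\delta\otimes X\to\delta\otimes\delta$. If $X$ is the image of $y:\delta\to V$, then $fy$ is a scalar, and \eqref{sign2} follows from \eqref{sign}.

Define
$$\ell=m\circ(x\otimes\id_R):\delta\otimes R\to R,\qquad
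\partial=(f\otimes\id_R)\circ\Delta:R\to\delta\otimes R.$$
Naturality of the half-braiding gives
\begin{equation}\label{nat}
c_{R,R}\circ(x\otimes\id_R)=(\id_R\otimes x)\circ e_R(\delta).
\end{equation}
Together with \eqref{sign}, this shows that $c_{R,R}\circ(x\otimes x)=-x\otimes x$. Since $R_1$ is primitive,
$$\Delta_{1,1}\circ m\circ(x\otimes x)=(\id+c_{R,R})\circ(x\otimes x)=0.$$
Hence $m\circ(x\otimes x)=0$, and by associativity
\begin{equation}\label{dd}
\ell\circ(\id_\delta\otimes\ell)=0.
\end{equation}

Next, the bialgebra axiom and \eqref{nat} give
$$\Delta\circ\ell=\Bigl(\ell\otimes\id_R+(\id_R\otimes\ell)\circ(e_R(\delta)\otimes\id_R)\Bigr)\circ(\id_\delta\otimes\Delta).$$
Compose this with $f\otimes\id_R$. The morphism $\ell$ raises degrees by one and $f$ vanishes outside degree one, so $f\circ\ell=\id_\delta\otimes\varepsilon$. The first term therefore becomes the identity. By \eqref{sign2}, the second becomes $-\id_\delta\otimes(\ell\circ\partial)$. Thus
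\begin{equation}\label{homotopy}
\partial\circ\ell+\id_\delta\otimes(\ell\circ\partial)=\id_{\delta\otimes R}.
\end{equation}

Let $I$ be the image of $\ell$. By \eqref{dd} and \eqref{homotopy}, the kernel of $\ell$ is $\delta\otimes I$. From $s\circ x=-x$ we get $s\circ\ell=-\ell\circ(\id_\delta\otimes s)$. So $I=I^+\oplus I^-$ is stable under $s$, and we have two exact sequences
$$0\to\delta\otimes I^{\pm}\to\delta\otimes R^{\pm}\to I^{\mp}\to0.$$
Since $\FP\delta=1$, both $\FP R^+$ and $\FP R^-$ are equal to $\FP I$.
\end{proof}

When $\D=\VG$, the hypothesis \eqref{sign} can be read off from the braiding alone. In the next lemma, $\tr$ and $\dim$ refer to underlying vector spaces.

\begin{lem}\label{pointed}
Suppose that $\Z(\VG)$ is semisimple. Let $V$ be a simple object of it with $\tr(c_{V,V})=-\dim V$ in $k$. Then \eqref{sign} holds for every simple object $\delta$ of $\VG$.
\end{lem}

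\begin{proof}
Give $\VG$ the pivotal structure in which every simple object has dimension $1$, and give $\Z(\VG)$ the induced one. Pivotal traces are then ordinary traces. In particular $\dim V\neq0$ in $k$, by \cite[Proposition 4.8.4]{EGNO}. The right partial trace of $c_{V,V}$ is an endomorphism of $V$ in $\Z(\VG)$, hence a scalar $\theta$. We have $\theta\dim V=\tr(c_{V,V})$, so $\theta=-1$.

Let $y:\delta\to V$. Since $\delta$ is invertible, there is a unique $y':\delta\to V$ with $e_V(\delta)\circ(\id_\delta\otimes y)=y'\otimes\id_\delta$. Now $\theta y$ is the right partial trace over $V$ of
$$c_{V,V}\circ(y\otimes\id_V)=(\id_V\otimes y)\circ e_V(\delta).$$
By cyclicity it equals the right partial trace over $\delta$ of $e_V(\delta)\circ(\id_\delta\otimes y)$, which is $y'$. Hence $y'=-y$.
\end{proof}

\section{The square of the antipode}\label{square}

\begin{thm}\label{main2}
Let $H$ be a semisimple Hopf algebra whose coradical $K=H_0$ is a Hopf subalgebra. If $K$ is group-theoretical or $\dim K$ is odd, then $S^2=\id$.
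\end{thm}

By Theorem \ref{eg} and Corollary \ref{intro2}, we know that $S^2=\id$ on $K$ and $S^4=\id$ on $H$. For a vector space $M$ with an involution, we put
$$\sdim M=\dim M^+-\dim M^-\in\mathbb Z,$$
where $M^{\pm}$ are the eigenspaces.

Let $R$ be as in Theorem \ref{diagram}. The square of the antipode of $\operatorname{gr}H$ is a graded Hopf algebra automorphism which is the identity on $K$. It therefore restricts to an automorphism $s$ of the graded algebra $R$ in $\YD(K)$, and $s^2=\id$. We divide the proof of Theorem \ref{main2} into four steps. The extra hypothesis on $K$ enters only in Step \ref{s3}.

\begin{step}\label{s1}
We have $\sdim R>0$.
\end{step}

\begin{proof}
Write $H=\prod_Y\End(Y)$, where $Y$ runs over the simple modules. Let $Q\in H$ implement $S^2$. Then $Q^2$ is central, so we may rescale $Q$ in each block and assume that $Q^2=1$. If the eigenspaces of $Q$ on $Y$ have dimensions $a$ and $b$, then
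$$\sdim\End(Y)=a^2+b^2-2ab=(a-b)^2.$$
The trivial module contributes $1$, so $\sdim H>0$. Since $p$ is odd, passing to $\operatorname{gr}H$ does not change the dimensions of the eigenspaces of $S^2$. On $\operatorname{gr}H\simeq R\otimes K$ this involution is $s\otimes\id$. Hence $\sdim H=\sdim R\cdot\dim K$.
\end{proof}

\begin{step}\label{s2}
For $v\in R_1$ we have $s(v)=v_{-1}\cdot v_0$.
\end{step}

\begin{proof}
In $\operatorname{gr}H$ we have $\Delta(v)=v\otimes1+v_{-1}\otimes v_0$. Hence $S(v)=-S(v_{-1})v_0$, and
$$s(v)=-S(v_0)S^2(v_{-1})=S(v_{-1})\,v_0\,S^2(v_{-2})=S(v_{-1})\cdot v_0.$$
As $s$ is $K$-linear, it follows that
$$s(v_{-1}\cdot v_0)=v_{-1}\cdot s(v_0)=v_{-2}S(v_{-1})\cdot v_0=v.$$
Now apply $s$ and use $s^2=\id$.
\end{proof}

\begin{step}\label{s3}
The automorphism $s$ is the identity on $R_1$.
\end{step}

\begin{proof}
Suppose first that $\dim K$ is odd. Then the integer $n$ of Theorem \ref{eg} is odd. By Step \ref{s2} and the $K$-linearity of $s$, for $v\in R_1$ we have
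$$s(v)=s^n(v)=(v_{-n}\cdots v_{-2}v_{-1})\cdot v_0=v.$$

Suppose next that there is a braided equivalence $\Phi:\YD(K)\to\Z(\VG)$. Both categories are then fusion categories, and in both the Frobenius--Perron dimension of an object is the dimension of its underlying vector space. So $\Phi$ preserves dimensions. It also preserves the traces of endomorphisms, because for $F\in\End(M)$
$$\tr(F)=\sum_{X\text{ simple}}\dim X\cdot\tr\bigl(F\mid\Hom(X,M)\bigr).$$

Assume that $s\neq\id$ on $R_1$. Then $R_1$ has a simple direct summand $V$ on which $s=-\id$. The trace of $c_{V,V}:v\otimes w\mapsto v_{-1}\cdot w\otimes v_0$ is the trace of $v\mapsto v_{-1}\cdot v_0$ on $V$. By Step \ref{s2} this is $-\dim V$. Thus Lemma \ref{pointed} applies to $\Phi(V)$. Let $\delta$ be any simple summand of $\Phi(V)$ in $\VG$; it is invertible and satisfies \eqref{sign}.

The graded Hopf algebra $R$ has no primitive elements of degree two, so $\Delta_{1,1}$ is injective. Proposition \ref{acyclic}, applied to $\Phi(R)$ and $\Phi(s)$, gives $\dim R^+=\dim R^-$. This contradicts Step \ref{s1}.
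\end{proof}

\begin{step}\label{s4}
We have $S^2=\id$ on $H_n$ for every $n$.
\end{step}

\begin{proof}
By Step \ref{s3}, the involution $S^2$ is trivial on $H_0$ and on $H_1/H_0\simeq R_1\otimes K$. Since $p$ is odd, it is trivial on $H_1$. Let $n\geq2$, assume that it is trivial on $H_{n-1}$, and take $h\in H_n$ with $S^2(h)=-h$. The projection $\frac12(\id-S^2\otimes S^2)$ fixes $\Delta(h)$. It preserves every $H_i\otimes H_{n-i}$, and it kills those with $0<i<n$. Hence
$$\Delta(h)\in H_0\otimes H+H\otimes H_0.$$
This means that $h\in H_1$, and so $h=0$.
\end{proof}

Step \ref{s4} completes the proof of Theorem \ref{main2}.

\begin{rem}
For a general coradical $K$, the argument proves $S^2=\id$ as soon as the following is known: if $R_1$ has a simple summand on which $v\mapsto v_{-1}\cdot v_0$ acts by $-1$, then $\sdim R=0$. The trace formula recalled in the proof of Corollary \ref{index} gives this equality only modulo $p$, which does not contradict Step \ref{s1}.
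\end{rem}

\section{Applications}\label{appl}
We begin with a reduction of Conjecture \ref{weak} which does not assume the dual Chevalley property.

\begin{cor}
Conjecture \ref{weak} holds for a semisimple Hopf algebra $H$ if and only if it holds for the Hopf subalgebra generated by $H_0$. In particular, a counterexample of minimal dimension is generated by its coradical.
\end{cor}

\begin{proof}
This subalgebra is semisimple by Lemma \ref{basic}, and we apply the equivalence of (a) and (b) in Theorem \ref{main1}.
\end{proof}

Next we state the dual form of the main results. The Jacobson radical of a Hopf algebra is a Hopf ideal exactly when tensor products of simple modules are semisimple; this is the \emph{Chevalley property}.

\begin{cor}
Let $B$ be a cosemisimple Hopf algebra whose Jacobson radical $J$ is a Hopf ideal. Then $B$ is unimodular and $S^4=\id$. If $B/J$ is group-theoretical or has odd dimension, then $S^2=\id$ and $B$ is a symmetric algebra. The latter applies in particular when $B/J$ is commutative or cocommutative.
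\end{cor}

\begin{proof}
The Hopf algebra $H=B^*$ is semisimple, and its coradical is the Hopf subalgebra $(B/J)^*$. We apply Corollary \ref{intro2}, Theorem \ref{main1} and Theorem \ref{main2}. A unimodular Hopf algebra with $S^2$ inner is symmetric (\cite{OS}).
\end{proof}

Finally, we obtain a Maschke-type criterion.

\begin{cor}\label{index}
Let $H$ be as in Theorem \ref{main2}. Then $H$ is cosemisimple if and only if $p$ does not divide $\dim H/\dim H_0$.
\end{cor}

\begin{proof}
By the trace formula of Larson and Radford (\cite{LR1}), a Hopf algebra is both semisimple and cosemisimple if and only if $\tr(S^2)\neq0$ in $k$. Here $\tr(S^2)=\dim H$ by Theorem \ref{main2}, and $\dim H_0\neq0$ in $k$ by Theorem \ref{eg}.
\end{proof}

\end{document}
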